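\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\SK}{\mathrm{SK}}
\newcommand{\Dini}{\mathrm{Dini}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[A sharp $T1$ theorem for weakly singular operators]{A $T1$ theorem with sharp kernel regularity for weakly singular integral operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all pairs of moduli of smoothness, one for each variable of the kernel, for which the condition $T1\in\cI^s(\BMO)$ characterizes the boundedness of a weakly singular integral operator $T$ of order $-s$ from $L^p(\R^n)$ to $\dot W^{s,p}(\R^n)$. Here $0<s<n$ and $1<p<\infty$. If $s=1$ and the second differences of the kernel have modulus $t\omega(t)$, then the necessary and sufficient condition is $\int_0^1\omega(t)\sqrt{\log(e/t)}\dd t/t<\infty$. Weighted and weak type $(1,1)$ estimates need no further regularity.
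\end{abstract}
\maketitle

\section{Introduction}

Our aim is to find the exact amount of kernel regularity under which a $T1$ theorem holds for weakly singular integral operators. We begin with operators that gain one derivative. Let $n\ge2$ and
\begin{equation}\label{op}
Tf(x)=\int_{\R^n}K(x,y)f(y)\dd y,
\end{equation}
where $K$ is continuous off the diagonal, $|K(x,y)|\le C_K|x-y|^{1-n}$, and
\begin{equation}\label{second}
\begin{split}
&|K(x+h,y)+K(x-h,y)-2K(x,y)|\\
&\quad+|K(x,y+h)+K(x,y-h)-2K(x,y)|
\le C_K\frac{|h|}{|x-y|^{n}}\,\omega\Big(\frac{|h|}{|x-y|}\Big)
\end{split}
\end{equation}
for $|h|\le|x-y|/2$. The function $\omega$ is continuous and nondecreasing on $[0,1]$, $\omega(1)=1$, and $\omega(t)/t$ is nonincreasing.

For $\omega(t)=t^\delta$, V\"ah\"akangas \cite{V} proved that $\nabla T$ and $\nabla T^t$ are both bounded on $L^2$, or equivalently on every $L^p$ with $1<p<\infty$, if and only if $T1,T^t1\in\cI^1(\BMO)$. Here $\cI^s$ is the Riesz potential of order $s$. Related results for other orders and on domains, again with regularity of power type, are in \cite{Torres,V2,CHO}.

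For singular integrals the search for minimal regularity has a long history. Write $\omega\in\Dini_\kappa$ if
\[
\int_0^1\omega(t)\Big(\log\frac et\Big)^{\kappa}\frac{\mathrm{d}t}{t}<\infty .
\]
The $T1$ theorem of David and Journ\'e \cite{DJ} was extended to $\Dini_{1/2}$ kernels in \cite{Figiel,DYY}, see also \cite{GH}, and Li \cite{Li} has recently proved it for $\Dini_0$ kernels. One can try to apply Li's theorem to $\nabla T$, but differentiation costs a logarithm. Under \eqref{second} the modulus of continuity of $\nabla_xK$ is in general no better than $\int_0^t\omega(u)\dd u/u$, so this route requires $\omega\in\Dini_1$. The analogy with singular integrals, on the other hand, suggests $\omega\in\Dini_0$. Our first result shows that the truth lies halfway between the two.

\begin{thm}\label{main1}
Assume that $\omega\in\Dini_{1/2}$ and let $T$ be as above. Then the following conditions are equivalent:
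\begin{itemize}
\item $T1\in\cI^1(\BMO)$;
\item $\nabla T$ is bounded on $L^p$ for some $1<p<\infty$;
\item $\nabla T$ is bounded on $L^p(w)$ for all $1<p<\infty$ and $w\in A_p$.
\end{itemize}
They imply that $\nabla T$ is of weak type $(1,1)$.

Conversely, for every $\omega\notin\Dini_{1/2}$ there is an operator $T$ as above such that $T1=0=T^t1$ and $\nabla T$ is unbounded on $L^p$ for every $1<p<\infty$.
\end{thm}

Applying this to $T$ and $T^t$, we see that the theorem of \cite{V} holds under \eqref{second} if and only if $\omega\in\Dini_{1/2}$. In particular it fails under the plain Dini condition. There is no conflict with \cite{Li}: a Dini condition imposed directly on $\nabla_xK$ is a different hypothesis, and our results neither use nor contain Li's theorem.

The two variables play different roles in the boundedness of $\nabla T$, so it is natural to give each its own modulus. Let $n\ge1$ and $0<s<n$. We write $T\in\SK^{-s}(\sigma,\eta)$ if the kernel has size $|x-y|^{s-n}$, modulus of smoothness $\sigma$ in $x$, and modulus of smoothness $\eta$ in $y$; see Definition \ref{kernel}. Condition \eqref{second} corresponds to $s=1$ and $\sigma(t)=\eta(t)=t\omega(t)$. The general answer is given by an integral of the inverse functions,
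\begin{equation}\label{E0}
E_0(\sigma,\eta)=\int_0^1\big(\sigma^{-1}(\lambda)\big)^{-s}
\Big(\log\frac{e}{\eta^{-1}(\lambda)}\Big)^{1/2}\dd\lambda .
\end{equation}

\begin{thm}\label{main2}
Assume that $E_0(\sigma,\eta)<\infty$ and $T\in\SK^{-s}(\sigma,\eta)$. Then the following conditions are equivalent:
\begin{itemize}
\item[(i)] $T1\in\cI^s(\BMO)$;
\item[(ii)] $T:L^p\to\dot W^{s,p}$ is bounded for some $1<p<\infty$;
\item[(iii)] $T:L^p(w)\to\dot W^{s,p}(w)$ is bounded for all $1<p<\infty$ and $w\in A_p$;
\item[(iv)] $T:L^\infty\to\cI^s(\BMO)$ is bounded.
\end{itemize}
They imply that $\cI^{-s}T$ is of weak type $(1,1)$.

Conversely, if $E_0(\sigma,\eta)=\infty$, then there is $T\in\SK^{-s}(\sigma,\eta)$ with $T1=0=T^t1$ for which {\rm(ii)} fails.
\end{thm}

Thus smoothness in one variable can be traded for smoothness in the other. For example, if $\sigma(t)=t^{s+\delta}$ with $\delta>0$ and $\eta(t)=(\log\frac et)^{-\gamma}$, then the $T1$ theorem holds if and only if
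\[
\gamma>\frac12+\frac{s}{2\delta}.
\]
When $\delta>s$, this admits moduli $\eta$ that do not even satisfy the Dini condition.

Transposition turns Theorem \ref{main2} into a result on $T:\dot W^{-s,p}\to L^p$. The intermediate Sobolev spaces, also treated in \cite{V}, have an exact criterion of their own, and they need no testing condition.

\begin{thm}\label{main3}
Let $-s<\alpha<0$ and $1<p<\infty$. Every $T\in\SK^{-s}(\sigma,\eta)$ is bounded $\dot W^{\alpha,p}\to\dot W^{s+\alpha,p}$ if and only if
\begin{equation}\label{Ea}
E_\alpha(\sigma,\eta)=\int_0^1\big(\sigma^{-1}(\lambda)\big)^{-(s+\alpha)}
\big(\eta^{-1}(\lambda)\big)^{\alpha}\dd\lambda<\infty .
\end{equation}
For the class defined by \eqref{second}, the necessary and sufficient condition is $\omega\in\Dini_0$.
\end{thm}

The proofs rest on a decomposition of the kernel according to the common values of the two moduli. The piece of amplitude $\lambda$ is smooth at relative scale $\sigma^{-1}(\lambda)$ in $x$ and $\eta^{-1}(\lambda)$ in $y$. We estimate the pieces separately, and we construct a kernel whose pieces are all extremal on the same functions.

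Several ingredients are borrowed. The subtraction of a paraproduct inside a square function comes from Coifman and Meyer \cite{CM} and Christ and Journ\'e \cite{CJ}; for power moduli, the fact that no condition on $T^t1$ is needed can be deduced from \cite{CJ}. Bounds by the square root of the number of interacting scales underlie \cite{Figiel,DYY,GH}, and treating long blocks of frequencies at once is a key step in \cite{Li}. Our counterexample combines frequency shifts, as in the example of Ching \cite{Ching} and its variant in \cite{V}, with the bounded Riesz products of Salem and Zygmund \cite{SZ}.

Section 2 collects facts on Sobolev spaces and weights. In Section 3 we define and decompose the kernels. Section 4 contains the main estimate, which gives the special $T1$ theorem ($T1=0$) and the intermediate bounds. Section 5 shows that their hypotheses are necessary. The full $T1$ theorem and the weak type estimate are proved in Section 6.

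\section{Preliminaries}

\subsection{Notation}
We write $a\wedge b=\min\{a,b\}$ and $a\vee b=\max\{a,b\}$. Pairings are bilinear, $\hat f(\xi)=\int f(x)e^{-ix\cdot\xi}\dd x$, and $M$ is the Hardy--Littlewood maximal operator. The dyadic cubes of sidelength $l(Q)=2^{-j}$ form the family $\cD_j$. Implicit constants may depend on $n,s,p,\alpha$, the moduli, the constants and orders in the kernel conditions, the $A_p$ constant of a weight, and the number of derivatives taken. They never depend on summation indices.

Let $\cS_0$ consist of the Schwartz functions whose moments all vanish. Its dual $\cS_0'$ is the space of tempered distributions modulo polynomials. The multiplier $\cI^\alpha$ with symbol $|\xi|^{-\alpha}$, $\alpha\in\R$, acts on both spaces.

For convolution kernels, denoted by $\vartheta,\phi,\psi,\zeta,\Phi$, a subscript means dilation: $\phi_j(x)=2^{jn}\phi(2^jx)$. We put $\Phi(x)=(1+|x|)^{-2n-3}$, so that $\Phi_j\star|f|\lesssim Mf$. Fix $\vartheta\in\cS$ such that $\hat\vartheta$ is radial, equals $1$ for $|\xi|\le9/8$, vanishes for $|\xi|\ge7/4$, and is strictly decreasing in $|\xi|$ in between. Let $\phi=\vartheta-\vartheta_{-1}$, $\zeta=\vartheta_1-\vartheta_{-2}$, and
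\[
P_jf=\vartheta_j\star f,\qquad \Delta_jf=\phi_j\star f .
\]
Then $\zeta_j\star\phi_j=\phi_j$. On the annulus $7/8\le2^{-j}|\xi|\le9/8$ the symbol of $\Delta_j$ equals $1$ and the symbols of all the other $\Delta_l$ vanish.

\subsection{Homogeneous Sobolev spaces and weights}
For $1<p<\infty$, $w\in A_p$ and $\alpha\in\R$, the space $\dot W^{\alpha,p}(w)$ consists of those $u\in\cS_0'$ for which $\cI^{-\alpha}u\in L^p(w)$. Boundedness of an operator between two such spaces means that the norm inequality holds on $\cS_0$. The space $\cI^s(\BMO)$ is normed by $\|\cI^{-s}u\|_{\BMO}$. We abbreviate $\|f\|_w=\|f\|_{L^2(w)}$.

The weighted Littlewood--Paley theorem \cite{Kurtz,GR} states that
\begin{equation}\label{LP}
\|u\|_{\dot W^{\alpha,p}(w)}\approx
\Big\|\Big(\sum_{j\in\Z}|2^{j\alpha}\Delta_ju|^2\Big)^{1/2}\Big\|_{L^p(w)},
\qquad u\in\cS_0'.
\end{equation}
By the boundedness of the Riesz transforms, $\|u\|_{\dot W^{1,p}(w)}\approx\|\nabla u\|_{L^p(w)}$. At the endpoint we have, by \cite[Section 5]{FJ},
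\begin{equation}\label{carl}
\|u\|_{\cI^s(\BMO)}^2\approx\sup_{\nu\in\Z}\,\sup_{Q\in\cD_\nu}\frac1{|Q|}
\int_Q\sum_{j\ge\nu}|2^{js}\Delta_ju|^2\dd x .
\end{equation}

Let $w\in A_2$ and $f\in L^2(w)$. Then $f=\sum_l\Delta_lf$ in $L^2(w)$. Finite sums of the operators $\pm\Delta_l$ with distinct $l$ are Calder\'on--Zygmund operators with uniform constants, so they are uniformly bounded on $L^2(w)$. Averaging over signs gives
\begin{equation}\label{blocks}
\sum_I\Big\|\sum_{l\in I}\Delta_lf\Big\|_w^2\lesssim\|f\|_w^2
\end{equation}
for every family of pairwise disjoint finite sets $I\subset\Z$. We also have the paraproduct estimate
\begin{equation}\label{para}
\sum_{j\in\Z}\|(2^{js}\Delta_ju)P_jf\|_w^2\lesssim\|u\|_{\cI^s(\BMO)}^2\|f\|_w^2 .
\end{equation}
For $w=1$ this follows from \eqref{carl} and Carleson's embedding theorem. The functions $v_j=2^{js}\Delta_ju$ satisfy $|v_j|+2^{-j}|\nabla v_j|\lesssim\|u\|_{\cI^s(\BMO)}$. Hence $(v_j(x)\vartheta_j(x-y))_j$ is a standard $\ell^2$-valued kernel, and the weighted case follows from vector-valued Calder\'on--Zygmund theory \cite{GR}.

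Finally we use Rubio de Francia's extrapolation theorem \cite{CMP}. Suppose that a family of pairs $(F,G)$ of nonnegative functions satisfies $\|F\|_w\lesssim\|G\|_w$ for all $w\in A_2$, with a constant controlled by the $A_2$ constant. Then it satisfies $\|F\|_{L^p(w)}\lesssim\|G\|_{L^p(w)}$ for all $1<p<\infty$ and $w\in A_p$.

\section{Weakly singular kernels with general moduli}

Throughout, $0<s<n$. Let $\delta_hF(x)=F(x+h/2)-F(x-h/2)$, so that $\delta_h^2$ is the second difference in \eqref{second}.

\begin{defn}\label{kernel}
A \emph{modulus} is an increasing homeomorphism $\sigma$ of $[0,1]$ such that $\sigma(t)t^{-\gamma}$ is nonincreasing for some $\gamma>0$. Any such $\gamma$ is an \emph{exponent} of $\sigma$.

Let $\sigma,\eta$ be moduli and $N_1,N_2$ positive integers. A function $K$, continuous off the diagonal of $\R^n\times\R^n$, is a \emph{$(\sigma,\eta)$-kernel with differences of orders $N_1,N_2$} if
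\begin{align}
|K(x,y)|&\le C_K|x-y|^{s-n},\label{size}\\
|\delta_h^{N_1}[K(\cdot,y)](x)|&\le C_K\,\sigma\Big(\frac{|h|}{|x-y|}\Big)|x-y|^{s-n},
&&N_1|h|\le|x-y|,\label{regx}\\
|\delta_h^{N_2}[K(x,\cdot)](y)|&\le C_K\,\eta\Big(\frac{|h|}{|x-y|}\Big)|x-y|^{s-n},
&&N_2|h|\le|x-y|.\label{regy}
\end{align}
We write $T\in\SK^{-s}(\sigma,\eta)$ if $T$ is given by \eqref{op} with such a kernel, for some $N_1,N_2$.
\end{defn}

By \eqref{size}, $T$ maps $L^1\cap L^\infty$ boundedly to $L^\infty$. So does its transpose $T^t$, whose kernel is $K(y,x)$. For integers $r\ge0$ put
\[
t_r=\sigma^{-1}(2^{-r}),\qquad u_r=\eta^{-1}(2^{-r}).
\]
A modulus with exponent $\gamma$ is at least $t^\gamma$, and therefore
\begin{equation}\label{logs}
\log(e/t_r)\gtrsim 1+r,\qquad\log(e/u_r)\gtrsim 1+r .
\end{equation}
The integrands in \eqref{E0} and \eqref{Ea} are decreasing. Hence, for $-s<\alpha\le0$,
\begin{equation}\label{discrete}
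E_\alpha(\sigma,\eta)\approx\sum_{r\ge0}2^{-r}F_r,\qquad
F_r=\begin{cases}t_r^{-s}\big(\log(e/u_r)\big)^{1/2},&\alpha=0,\\[2pt]
t_r^{-(s+\alpha)}u_r^{\alpha},&\alpha<0.\end{cases}
\end{equation}

\subsection{A decomposition of the kernel}
Fix a smooth function $\chi$ supported in $\{1/4\le|z|\le1\}$ with $\sum_{k\in\Z}\chi(2^kz)=1$ for $z\ne0$.

\begin{lem}\label{decomp}
Let $K$ be a $(\sigma,\eta)$-kernel. For every $k\in\Z$ we can write
\[
\chi(2^k(x-y))K(x,y)=\sum_{r\ge0}K_{k,r}(x,y),
\]
where $K_{k,r}$ is smooth, is supported in $\{|x-y|\le2^{-k}\}$, and satisfies
\begin{equation}\label{pieces}
|\partial_x^\beta\partial_y^{\beta'}K_{k,r}|\lesssim
2^{-r}2^{k(n-s)}(2^k/t_r)^{|\beta|}(2^k/u_r)^{|\beta'|}
\end{equation}
for all multi-indices $\beta,\beta'$.
\end{lem}

\begin{proof}
The kernel $2^{k(s-n)}K(2^{-k}x,2^{-k}y)$ satisfies the same assumptions as $K$, so we may take $k=0$. Let $\rho$ be a smooth function with integral one, supported in $\{|h|\le(100(N_1+N_2))^{-1}\}$. For $N\in\{N_1,N_2\}$ and $0<t\le1$, consider the classical means of Jackson type
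\[
J_t^NF(x)=\sum_{i=1}^N(-1)^{i+1}\binom Ni\int F(x+ith)\rho(h)\dd h .
\]
This is convolution with the $L^1$-normalized dilate, to scale $t$, of a fixed smooth function supported in $\{|x|\le1/100\}$. Moreover,
\begin{equation}\label{jackson}
F(x)-J_t^NF(x)=(-1)^N\int(\delta_{th}^NF)(x+Nth/2)\rho(h)\dd h .
\end{equation}
Let $X_r$ be $J_{t_r}^{N_1}$ acting in $x$, let $Y_r$ be $J_{u_r}^{N_2}$ acting in $y$, and put $A_r=X_rY_r$. These operators commute on locally integrable functions on $\R^{2n}$, such as $K$.

We have $I-A_r=(I-X_r)+X_r(I-Y_r)$. If $|x-y|\ge1/5$, then all the differences produced by \eqref{jackson} are centered at points $(x',y')$ with $|x'-y'|\ge1/6$. Their steps have length at most $t_r|x'-y'|/N_1$ in the first variable and $u_r|x'-y'|/N_2$ in the second. Thus \eqref{regx} and \eqref{regy} give
\begin{equation}\label{approx}
|(I-A_r)K(x,y)|\lesssim\sigma(t_r)+\eta(u_r)=2^{1-r},\qquad|x-y|\ge1/5 .
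\end{equation}
Define $K_{0,0}=\chi(x-y)A_0K$ and $K_{0,r}=\chi(x-y)(A_r-A_{r-1})K$ for $r\ge1$. By \eqref{approx} these functions sum to $\chi(x-y)K$. For $r=0$, estimate \eqref{pieces} follows from \eqref{size}. For $r\ge1$ write
\[
A_r-A_{r-1}=A_r(I-A_{r-1})-A_{r-1}(I-A_r).
\]
Let the derivatives fall on $\chi$ and on the kernels of the outer operators, and apply \eqref{approx} to the inner factors. This is legitimate because the outer operators change $x-y$ by at most $1/50$. Since $t_{r-1}\ge t_r$ and $u_{r-1}\ge u_r$, we obtain \eqref{pieces}.
\end{proof}

For $j,m\in\Z$ and $r\ge0$ define
\begin{align*}
\theta_j(x,y)&=2^{js}\int\phi_j(x-z)K(z,y)\dd z,\\
\theta_{j,m,r}(x,y)&=2^{js}\int\phi_j(x-z)K_{j-m,r}(z,y)\dd z .
\end{align*}
The same symbols denote the integral operators with these kernels. Lemma \ref{decomp} implies $\sum_{k,r}|K_{k,r}(x,y)|\lesssim|x-y|^{s-n}$. By dominated convergence $\theta_j(x,y)=\sum_{m,r}\theta_{j,m,r}(x,y)$, and for $f\in L^1\cap L^\infty$ we have pointwise
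\begin{equation}\label{expand}
2^{js}\Delta_jTf=\theta_jf=\sum_{m,r}\theta_{j,m,r}f .
\end{equation}
The size of a piece and the number of scales on which it acts are measured by
\[
\eps_{m,r}=2^{ms-r}\big(1\wedge(2^mt_r)^{-2s}\big),\qquad
B_{m,r}=1+|m|+\lceil\log_2(1/u_r)\rceil .
\]

\begin{lem}\label{theta}
With $k=j-m$ we have, for every multi-index $\beta$,
\begin{equation}\label{thetader}
|\partial_y^\beta\theta_{j,m,r}(x,y)|\lesssim\eps_{m,r}(2^k/u_r)^{|\beta|}\Phi_{j\wedge k}(x-y).
\end{equation}
In particular,
\begin{equation}\label{thetaB}
|\theta_{j,m,r}(x,y)|+2^{-j-B_{m,r}}|\nabla_y\theta_{j,m,r}(x,y)|
\lesssim\eps_{m,r}\Phi_{j-(m\vee0)}(x-y).
\end{equation}
If $E_0(\sigma,\eta)<\infty$, then
\begin{equation}\label{summable}
\sum_{m,r}\eps_{m,r}B_{m,r}^{1/2}<\infty .
\end{equation}
\end{lem}

\begin{proof}
For every $\psi\in\cS$ we have $|\psi_j|\star(2^{kn}\one_{B(0,2^{-k})})\lesssim\Phi_{j\wedge k}$. Together with \eqref{pieces}, this gives \eqref{thetader} with $2^{ms-r}$ in place of $\eps_{m,r}$. If $2^mt_r>1$, choose an integer $L\ge s$ and write $\phi_j=2^{-2Lj}\cI^{-2L}\psi_j$, where $\psi=\cI^{2L}\phi\in\cS$. Since $\cI^{-2L}$ is a differential operator of order $2L$, integration by parts and \eqref{pieces} gain the factor $(2^mt_r)^{-2L}\le(2^mt_r)^{-2s}$. This proves \eqref{thetader} and \eqref{thetaB}.

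Put $c_r=2^{-r}t_r^{-s}$. With $X=2^mt_r$ we have $\eps_{m,r}=c_r(X^s\wedge X^{-s})$ and $|m|\le|\log_2X|+\log_2(1/t_r)$. Therefore
\[
\sum_m\eps_{m,r}B_{m,r}^{1/2}\lesssim c_r\big(\log(e/t_r)+\log(e/u_r)\big)^{1/2}.
\]
If $E_0(\sigma,\eta)<\infty$, then $(c_r)$ is bounded by \eqref{discrete}. Hence $\log(e/t_r)\lesssim1+r\lesssim\log(e/u_r)$ by \eqref{logs}, and \eqref{summable} follows from \eqref{discrete}.
\end{proof}

\subsection{The meaning of $T1$}

\begin{defn}\label{T1}
Suppose that $T^t:\cS_0\to L^1$ is continuous. For $f\in L^\infty$, and in particular for $f=1$, we define $Tf\in\cS_0'$ by $\langle Tf,g\rangle=\int f\,T^tg$.
\end{defn}

This agrees with \eqref{op} on $L^1\cap L^\infty$. By dominated convergence it also agrees with the definition of $T1$ through smooth cutoffs in \cite{V}.

The definition applies whenever $E_0(\sigma,\eta)<\infty$. Indeed, Lemma \ref{theta} then gives
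\begin{equation}\label{rows}
\int\sum_{m,r}|\theta_{j,m,r}(x,y)|\dd y\lesssim1,\qquad|\theta_j(x,y)|\lesssim2^{jn}.
\end{equation}
If $g\in\cS_0$, then $g=\sum_j\phi_j\star\zeta_j\star g$ in $\cS$, so that
\[
T^tg(y)=\sum_j2^{-js}\int\theta_j(x,y)(\zeta_j\star g)(x)\dd x .
\]
Thus $\|T^tg\|_1\lesssim\sum_j2^{-js}\|\zeta_j\star g\|_1$, which is a continuous seminorm on $\cS_0$. Taking $g=\phi_j(x-\cdot)$ in Definition \ref{T1} and using \eqref{rows}, we see that in this case \eqref{expand} holds for every $f\in L^\infty$.

\section{A special $T1$ theorem}

The next lemma is the source of the square root in \eqref{E0}.

\begin{lem}\label{key}
Let $B\ge1$ and $0\le\mu\le B$ be integers. Let $S_j$, $j\in\Z$, be integral operators with smooth kernels satisfying
\[
|S_j(x,y)|+2^{-j-B}|\nabla_yS_j(x,y)|\le\Phi_{j-\mu}(x-y).
\]
Then, for $w\in A_2$ and $f\in L^\infty\cap L^2(w)$,
\[
\sum_j\|S_jf-(S_j1)P_jf\|_w^2\lesssim B\,\|f\|_w^2,
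\]
with a constant independent of $B$ and $\mu$.
\end{lem}

\begin{proof}
The operator $R_j=S_j-(S_j1)P_j$ annihilates constants, and its kernel satisfies
\[
|R_j(x,y)|+2^{-j-B}|\nabla_yR_j(x,y)|\lesssim(\Phi_{j-\mu}+\Phi_j)(x-y).
\]
In particular $|R_jh|\lesssim Mh$, so the operators $R_j$ are uniformly bounded on $L^2(w)$. We split the series $R_jf=\sum_lR_j\Delta_lf$ into three parts.

\emph{Case $j-B<l\le j+B$.} When $j$ runs through a residue class modulo $2B$, these ranges of $l$ are disjoint. Applying \eqref{blocks} to each of the $2B$ classes, we get
\[
\sum_j\Big\|R_j\sum_{j-B<l\le j+B}\Delta_lf\Big\|_w^2\lesssim B\,\|f\|_w^2 .
\]

\emph{Case $l>j+B$.} Let $h=\Delta_lf=\zeta_l\star h$. Since $\hat\zeta$ vanishes near the origin, $\zeta=\operatorname{div}\psi$ for a Schwartz vector field $\psi$. Then $h=2^{-l}\operatorname{div}(\psi_l\star h)$, and integration by parts gives $|R_jh|\lesssim2^{j+B-l}M(Mh)$.

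\emph{Case $l\le j-B$.} With the same $h$, the mean value theorem applied to $\zeta_l$ gives
\[
|h(y)-h(x)|\lesssim2^l|x-y|\,(1+2^l|x-y|)^{n+1}Mh(x).
\]
Insert this in $R_jh(x)=\int R_j(x,y)(h(y)-h(x))\dd y$. As $l\le j-B\le j-\mu\le j$, we obtain $|R_jh|\lesssim2^{l-j+B}Mh$.

The factors in the last two cases decay geometrically. By Young's inequality for sequences and the boundedness of $M$ on $L^2(w)$, these two cases contribute at most a constant times $\sum_l\|\Delta_lf\|_w^2\lesssim\|f\|_w^2$.
\end{proof}

\begin{thm}\label{special}
Let $E_0(\sigma,\eta)<\infty$ and $T\in\SK^{-s}(\sigma,\eta)$. Then, for $w\in A_2$ and $f\in L^\infty$,
\begin{equation}\label{mainest}
\sum_j\|\theta_jf-(\theta_j1)P_jf\|_w^2\lesssim\|f\|_w^2 .
\end{equation}
In particular, if $T1=0$, then $T:L^p(w)\to\dot W^{s,p}(w)$ is bounded for all $1<p<\infty$ and $w\in A_p$.
\end{thm}

\begin{proof}
We may assume that $\|f\|_w<\infty$. Fix $m$ and $r$. By \eqref{thetaB}, Lemma \ref{key} applies to a constant multiple of $\eps_{m,r}^{-1}\theta_{j,m,r}$, with $B=B_{m,r}$ and $\mu=m\vee0$. Use \eqref{expand} for $f$ and for $1$, and then Minkowski's inequality:
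\[
\Big(\sum_j\|\theta_jf-(\theta_j1)P_jf\|_w^2\Big)^{1/2}
\lesssim\sum_{m,r}\eps_{m,r}B_{m,r}^{1/2}\,\|f\|_w .
\]
The series converges by \eqref{summable}. If $T1=0$, then $\theta_j1=0$ for all $j$, and the last claim follows from extrapolation and \eqref{LP}.
\end{proof}

On the intermediate spaces no cancellation is needed.

\begin{thm}\label{inter}
Let $-s<\alpha<0$, $E_\alpha(\sigma,\eta)<\infty$, and $T\in\SK^{-s}(\sigma,\eta)$. Then $T:\dot W^{\alpha,p}(w)\to\dot W^{s+\alpha,p}(w)$ is bounded for all $1<p<\infty$ and $w\in A_p$.
\end{thm}

\begin{proof}
Let $f\in\cS_0$ and $w\in A_2$. Since $f=\sum_l\Delta_lf$ in $\cS$, identity \eqref{expand} gives
\[
2^{j(s+\alpha)}|\Delta_jTf|\le\sum_{r\ge0}\sum_{m,i\in\Z}2^{j\alpha}|\theta_{j,m,r}\Delta_{j-m+i}f| .
\]
Put $l=j-m+i$, $X=2^mt_r$ and $Y=2^iu_r$. By \eqref{thetader} we have $\|\theta_{j,m,r}\Delta_lf\|_w\lesssim\eps_{m,r}\|\Delta_lf\|_w$. If $Y>1$, write $\Delta_lf=2^{-2Ll}\cI^{-2L}(\psi_l\star\Delta_lf)$ with an integer $L\ge s$ and $\psi=\cI^{2L}\zeta$. Integration by parts and \eqref{thetader} then gain the factor $Y^{-2L}\le Y^{-2s}$. Consequently
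\[
2^{j\alpha}\|\theta_{j,m,r}\Delta_lf\|_w\lesssim
2^{-r}F_r\;X^{s+\alpha}(1\wedge X^{-2s})\;Y^{-\alpha}(1\wedge Y^{-2s})\;2^{l\alpha}\|\Delta_lf\|_w,
\]
with $F_r$ as in \eqref{discrete}. Take the $\ell^2$ norm in $j$ for fixed $r,m,i$. The sums over $m$ and $i$ are bounded uniformly in $r$, because $s+\alpha$ and $-\alpha$ lie in $(0,s)$. The sum over $r$ converges by \eqref{discrete}. In view of \eqref{LP} this proves the case $p=2$, and extrapolation gives the rest.
\end{proof}

\section{Sharpness of the special $T1$ theorem}

We now show that the integral conditions in Theorems \ref{special} and \ref{inter} are necessary. To keep track of the orders of the differences, we assume one of the following:
\begin{itemize}
\item[(A)] $\sigma$ has an exponent $\gamma_1<N_1$ and $\eta$ has an exponent $\gamma_2<N_2$;
\item[(B)] $\sigma=\eta$, $N_1=N_2=N>s$, and $N$ is an exponent of $\sigma$.
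\end{itemize}
Every pair of moduli satisfies (A) for all large $N_1,N_2$. The class \eqref{second} satisfies (B) with $N=2$.

\begin{thm}\label{counter}
Let $-s<\alpha\le0$ and $E_\alpha(\sigma,\eta)=\infty$, and assume {\rm(A)} or {\rm(B)}. Then there is a $(\sigma,\eta)$-kernel $K$ with differences of orders $N_1,N_2$ such that
\begin{equation}\label{cancel}
\begin{gathered}
\sup_x\int\big(|K(x,y)|+|K(y,x)|\big)\dd y<\infty,\\
\int K(x,y)\dd y=0=\int K(y,x)\dd y\quad\text{for all }x,
\end{gathered}
\end{equation}
while $T:\dot W^{\alpha,p}\to\dot W^{s+\alpha,p}$ is unbounded for every $1<p<\infty$.
\end{thm}

By \eqref{cancel}, Definition \ref{T1} applies to $T$ and $T^t$, and $T1=0=T^t1$. We first choose the amplitudes of the pieces of $K$. Recall the numbers $F_r$ from \eqref{discrete}.

\begin{lem}\label{amplitudes}
Under the assumptions of Theorem \ref{counter} there are numbers $0\le\lambda_r\le2^{-r}$ such that $\sum_r\lambda_rF_r=\infty$ and, for $0<t\le1$,
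\begin{equation}\label{majorant}
\sum_r\lambda_r\big(1\wedge(t/t_r)^{N_1}\big)\lesssim\sigma(t),\qquad
\sum_r\lambda_r\big(1\wedge(t/u_r)^{N_2}\big)\lesssim\eta(t).
\end{equation}
\end{lem}

\begin{proof}
The sequence $v_r=2^{-r}t_r^{-N_1}=\sigma(t_r)t_r^{-N_1}$ is nondecreasing. Put $v_{-1}=0$ and
\[
\mu_r=t_r^{N_1}(v_r-v_{r-1})=2^{-r}(1-v_{r-1}/v_r).
\]
Given $t$, let $R$ be the last index with $t_R\ge t$. Then
\[
\sum_r\mu_r\big(1\wedge(t/t_r)^{N_1}\big)\le t^{N_1}v_R+\sum_{r>R}2^{-r}\le3\sigma(t).
\]

\emph{Case {\rm(A)}.} For $r\ge1$ we have $(t_{r-1}/t_r)^{\gamma_1}\ge2$, so $v_r/v_{r-1}\ge2^{N_1/\gamma_1-1}>1$. Hence $\mu_r\approx2^{-r}$, and $\lambda_r=2^{-r}$ satisfies the first inequality in \eqref{majorant}. The same argument for $\eta$ gives the second one. The divergence follows from \eqref{discrete}.

\emph{Case {\rm(B)}.} Take $\lambda_r=\mu_r$, so that \eqref{majorant} holds. Here $F_r=t_r^{-s}(\log(e/t_r))^\kappa$, where $\kappa=1/2$ if $\alpha=0$ and $\kappa=0$ otherwise. Put $c_r=2^{-r}t_r^{-s}$, $c_{-1}=0$ and $q=2^{s/N-1}<1$. Since $s/N<1$,
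\[
\mu_rt_r^{-s}\ge c_r\big(1-(v_{r-1}/v_r)^{s/N}\big)=c_r-qc_{r-1},
\]
and so $c_r\le\sum_{i\le r}q^{r-i}\mu_it_i^{-s}$. Suppose that $\sum_r\mu_rF_r<\infty$. By \eqref{logs} we have $\sum_r\mu_rt_r^{-s}(1+r)^\kappa<\infty$, and therefore $\sum_rc_r(1+r)^\kappa<\infty$. In particular $(c_r)$ is bounded, which gives $\log(e/t_r)\lesssim1+r$. It follows that $\sum_r2^{-r}F_r<\infty$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Let $a_r,b_r$ be the least positive integers with $4^{a_r}\ge1/t_r$ and $4^{b_r}\ge1/u_r$. They are nondecreasing in $r$. Define trigonometric polynomials on $\R$ by
\[
H_r(\tau)=\begin{cases}
\displaystyle-2i\Big(\prod_{l=1}^{b_r}\big(1+ib_r^{-1/2}\cos(4^l\tau)\big)-1\Big),&\alpha=0,\\[10pt]
\exp(-i4^{b_r}\tau),&\alpha<0 .
\end{cases}
\]
The product has modulus at most $(1+1/b_r)^{b_r/2}\le\sqrt e$, so $|H_r|\le6$. An integer has at most one expansion in base $4$ with digits $0,\pm1$. It follows that the frequencies of $H_r$ lie in $4\Z\setminus\{0\}$ and have size at most $2\cdot4^{b_r}$. It also follows that, for $\alpha=0$, the coefficient of $\exp(-i4^l\tau)$ in $H_r$ is $b_r^{-1/2}$ if $1\le l\le b_r$ and zero if $l>b_r$. For either range of $\alpha$, denote this coefficient by $\rho_r(l)$. Then $0\le\rho_r(l)\le1$ and
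\begin{equation}\label{gain}
4^{a_r(s+\alpha)}\sum_{l=1}^{b_r}4^{-l\alpha}\rho_r(l)\approx F_r .
\end{equation}
With $\lambda_r$ from Lemma \ref{amplitudes}, define $K=\sum_{r\ge0}\lambda_rK^r$, where
\[
K^r(x,y)=\sum_{k\ge0}4^{-ks}\exp(i4^{k+a_r}x_1)\,\vartheta_{2k}(x-y)\,H_r(4^ky_1).
\]

\emph{The kernel estimates.} Bernstein's inequality gives $|H_r^{(d)}|\lesssim u_r^{-d}$ for every $d\ge0$. Since $\vartheta\in\cS$ and $s<n$, summation in $k$ yields
\[
|\partial_x^\beta\partial_y^{\beta'}K^r(x,y)|\lesssim
t_r^{-|\beta|}u_r^{-|\beta'|}|x-y|^{s-n-|\beta|-|\beta'|}.
\]
Thus $K$ is continuous off the diagonal and satisfies \eqref{size}. If $t=|h|/|x-y|\le1/N_1$, the cases $|\beta|=0$ and $|\beta|=N_1$ give
\[
|\delta_h^{N_1}[K^r(\cdot,y)](x)|\lesssim\big(1\wedge(t/t_r)^{N_1}\big)|x-y|^{s-n}.
\]
Now \eqref{regx} follows from \eqref{majorant}, and \eqref{regy} is obtained in the same way.

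The first part of \eqref{cancel} holds because $\sum_{k,r}\lambda_r4^{-ks}<\infty$. All frequencies of $\exp(i4^{k+a_r}x_1)$ and of $H_r(4^ky_1)$ have size at least $4^{k+1}$, so $P_{2k}$ annihilates both functions. This gives the second part.

\emph{The unboundedness.} Fix a nonzero $g\in\cS$ with $\hat g$ supported in $\{|\xi|\le1/8\}$. For a positive integer $L$ let
\[
f(y)=g(y)\sum_{l=1}^L4^{-l\alpha}\exp(i4^ly_1)\in\cS_0 .
\]
For $l\ge1$, the function $g(y)\exp(i4^ly_1)$ is fixed by $\Delta_{2l}$ and annihilated by the other $\Delta_j$. By \eqref{LP},
\begin{equation}\label{fnorm}
\|f\|_{\dot W^{\alpha,p}}\approx L^{1/2}\|g\|_p .
\end{equation}
Let $\nu\in4\Z\setminus\{0\}$. The number $4^k\nu+4^l$ vanishes if $l>k$ and $\nu=-4^{l-k}$. In all other cases it has size at least $3\cdot4^k$. Therefore
\[
P_{2k}\big(H_r(4^ky_1)f(y)\big)=g\sum_{k<l\le L}4^{-l\alpha}\rho_r(l-k).
\]
It follows that $Tf(x)=g(x)\sum_{j\ge1}d_j\exp(i4^jx_1)$, where the summable sequence $(d_j)$ is given by
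\[
d_j=\sum_{\substack{k,r\ge0\\k+a_r=j}}\lambda_r4^{-k(s+\alpha)}\sum_{1\le l\le L-k}4^{-l\alpha}\rho_r(l).
\]
All the terms here are nonnegative. Fix $R$, and let $a_R\le j\le L-b_R$. Keeping only the terms with $r\le R$ and using \eqref{gain}, we get
\[
4^{j(s+\alpha)}d_j\gtrsim\sum_{r\le R}\lambda_rF_r .
\]
By \eqref{LP} and \eqref{fnorm}, for $L>a_R+b_R$,
\[
\frac{\|Tf\|_{\dot W^{s+\alpha,p}}}{\|f\|_{\dot W^{\alpha,p}}}
\approx\Big(\frac1L\sum_j\big(4^{j(s+\alpha)}d_j\big)^2\Big)^{1/2}
\gtrsim\Big(\frac{L-a_R-b_R}{L}\Big)^{1/2}\sum_{r\le R}\lambda_rF_r .
\]
Take $L=2(a_R+b_R)$ and let $R\to\infty$. The right hand side tends to infinity.
\end{proof}

\begin{rmk}
The positive results hold for differences of any orders. If the orders are prescribed in advance and neither (A) nor (B) holds, as for $\sigma(t)=t^{N_1}$ and $\eta\ne\sigma$, we do not claim that the integral condition is necessary for the resulting subclass of $\SK^{-s}(\sigma,\eta)$.
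\end{rmk}

\section{The full $T1$ theorem}

\subsection{The testing condition and its necessity}

\begin{thm}\label{full}
Let $E_0(\sigma,\eta)<\infty$ and $T\in\SK^{-s}(\sigma,\eta)$. Then conditions {\rm(i)--(iv)} of Theorem \ref{main2} are equivalent. When they hold, the norm inequality in {\rm(iii)} is valid for all $f\in L^\infty\cap L^p(w)$.
\end{thm}

\begin{proof}
It is clear that (iii) implies (ii) and that (iv) implies (i).

Assume (i). Since $\theta_j1=2^{js}\Delta_jT1$, estimates \eqref{mainest} and \eqref{para} give $\sum_j\|\theta_jf\|_w^2\lesssim\|f\|_w^2$ for $f\in L^\infty$ and $w\in A_2$, with a constant depending also on the norm of $T1$. Extrapolation and \eqref{LP} give (iii) in the stated form.

It remains to show that (ii) implies (iv). By (ii) and \eqref{LP},
\begin{equation}\label{sq}
\Big\|\Big(\sum_j|\theta_jf|^2\Big)^{1/2}\Big\|_p\lesssim\|f\|_p
\end{equation}
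for $f\in\cS_0$. By \eqref{rows} we have $\theta_j(x,\cdot)\in L^{p'}$, so the density of $\cS_0$ and Fatou's lemma extend \eqref{sq} to all $f\in L^p$.

Let $\|f\|_\infty\le1$, and put $\tau_Q(f)=\sup_Q|\theta_jf|$ for $Q\in\cD_j$. Fix $Q_0\in\cD_\nu$ and split $f=f'+f''$ with $f'=f\one_{3Q_0}$. Since $\theta_jf'=\zeta_j\star\theta_jf'$, we have $\tau_Q(f')\lesssim\inf_QM(\theta_jf')$ for $Q\in\cD_j$. The Fefferman--Stein inequality, that is, the boundedness of $M$ on $L^p(\ell^2)$, and \eqref{sq} yield
\[
\Big\|\Big(\sum_Q\tau_Q(f')^2\one_Q\Big)^{1/2}\Big\|_p\lesssim|Q_0|^{1/p}.
\]
For the other part, integrating \eqref{thetaB} over $|x-y|\ge2^{-\nu}$ gives
\[
\sup_{Q_0}|\theta_jf''|\lesssim\sum_{m,r}\eps_{m,r}\big(1\wedge2^{\nu+B_{m,r}-j}\big).
\]
The $\ell^2$ norm of the right hand side over $j\ge\nu$ is at most a constant times the finite sum \eqref{summable}. By Chebyshev's inequality there is thus a constant $A$, independent of $f$ and $Q_0$, such that
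\begin{equation}\label{half}
\Big|\Big\{x\in Q_0:\sum_{Q\subset Q_0}\tau_Q(f)^2\one_Q(x)>A\Big\}\Big|\le\frac{|Q_0|}2 .
\end{equation}

We finish with a stopping time argument of John--Nirenberg type; compare \cite[Section 5]{FJ}. Consider the maximal dyadic cubes $R\subset Q_0$ with $\sum_{R\subset Q\subset Q_0}\tau_Q(f)^2>A$. By \eqref{half} their total measure is at most $|Q_0|/2$. The cubes $Q\subset Q_0$ contained in no such $R$ satisfy $\sum\tau_Q(f)^2\one_Q\le A$, and hence $\sum\tau_Q(f)^2|Q|\le A|Q_0|$. Repeating the argument inside each $R$, and so on, we obtain
\[
\int_{Q_0}\sum_{j\ge\nu}|\theta_jf|^2\dd x\le\sum_{Q\subset Q_0}\tau_Q(f)^2|Q|\le2A|Q_0| .
\]
By \eqref{expand} and \eqref{carl}, this is (iv).
\end{proof}

\subsection{The weak type estimate}
Estimating the bad part of the Calder\'on--Zygmund decomposition in $L^1$ would cost $B_{m,r}$ instead of $B_{m,r}^{1/2}$. We therefore estimate its main portion in $L^2$, a device going back to Fefferman \cite{Fe} and Christ \cite{Christ}.

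\begin{thm}\label{weak}
Let $E_0(\sigma,\eta)<\infty$, $T\in\SK^{-s}(\sigma,\eta)$ and $T1\in\cI^s(\BMO)$. Let $D$ be a Fourier multiplier whose symbol $\Omega$ is smooth away from the origin and homogeneous of degree $s$. Then $DT$ is of weak type $(1,1)$.
\end{thm}

\begin{proof}
By Theorem \ref{full} and Plancherel's theorem, $DT$ is bounded on $L^2$. It suffices to treat finite linear combinations $f$ of indicators of dyadic cubes, since they are dense in $L^1\cap L^2$. The dyadic Calder\'on--Zygmund decomposition of such an $f$ at height $\lambda$ involves finitely many disjoint cubes $Q$. It reads $f=g+b$ with $b=\sum_Qb_Q$, where $b_Q$ vanishes outside $Q$, has mean zero, and
\[
\|g\|_2^2\lesssim\lambda\|f\|_1,\qquad\|b_Q\|_1\lesssim\lambda|Q|,\qquad\sum_Q|Q|\le\|f\|_1/\lambda .
\]
Let $T_k$ have kernel $\chi(2^k(x-y))K(x,y)$, and put $b^k=\sum_{l(Q)\le2^{-k}}b_Q$. Then $Tb=U+V$, where
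\[
U=\sum_kT_kb^k,\qquad V=\sum_QV_Q,\qquad V_Q=\sum_{k:\,2^{-k}<l(Q)}T_kb_Q .
\]
By \eqref{size}, these series converge absolutely and boundedly.

\emph{The term $U$.} As in \eqref{expand}, $2^{js}\Delta_jU=\sum_{m,r}\theta_{j,m,r}b^{j-m}$. Fix $m,r$, and write $k=j-m$ and $B=B_{m,r}$. If $l(Q)\le2^{-k}$, then the values of $\Phi_{j\wedge k}(x-\cdot)$ on $Q$ are comparable to each other. So \eqref{thetaB} and the cancellation of $b_Q$ give
\[
|\theta_{j,m,r}b_Q|\lesssim\eps_{m,r}\,\lambda\,\big(1\wedge2^{j+B}l(Q)\big)\,\Phi_{j\wedge k}\star\one_Q .
\]
By Young's inequality, the disjointness of the cubes, and $|m|\le B$,
\begin{align*}
\sum_j\|\theta_{j,m,r}b^{j-m}\|_2^2
&\lesssim\eps_{m,r}^2\lambda^2\sum_Q|Q|\sum_{j:\,2^jl(Q)\le2^m}\big(1\wedge2^{j+B}l(Q)\big)^2\\
&\lesssim\eps_{m,r}^2B\,\lambda\|f\|_1 .
\end{align*}
Now \eqref{summable} and \eqref{LP} yield $\|DU\|_2^2\lesssim\lambda\|f\|_1$.

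\emph{The term $V$.} The function $V_Q$ is supported in the closure of $2Q$, and $\|V_Q\|_1\lesssim l(Q)^s\|b_Q\|_1$ by \eqref{size}. We know that $DV=DTb-DU$ is represented by an $L^2$ function. Its Fourier transform agrees with the continuous function $\Omega\hat V$ almost everywhere. Hence $DV=\check\Omega\star V$, where the inverse Fourier transform $\check\Omega$ is, away from the origin, a smooth function homogeneous of degree $-n-s$. Consequently
\[
\int_{\R^n\setminus\bigcup3Q}|DV|\dd x\lesssim\sum_Ql(Q)^{-s}\|V_Q\|_1\lesssim\|f\|_1 .
\]

Finally, $|\bigcup3Q|\lesssim\|f\|_1/\lambda$ and $\|DTg\|_2^2\lesssim\lambda\|f\|_1$. Chebyshev's inequality applied to the three terms of $DTf=DTg+DU+DV$ gives $|\{|DTf|>\lambda\}|\lesssim\|f\|_1/\lambda$.
\end{proof}

\subsection{Proofs of the results in the Introduction}
Theorem \ref{main2} follows from Theorems \ref{full} and \ref{weak}, together with case (A) of Theorem \ref{counter} for $\alpha=0$. The first statement of Theorem \ref{main3} follows from Theorem \ref{inter} and case (A) of Theorem \ref{counter} for $\alpha<0$.

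For the class \eqref{second}, take $s=1$, $N_1=N_2=2$ and $\sigma(t)=\eta(t)=t\omega(t)$. This is a modulus with exponent $2$, so (B) holds. Let $G(t)=t^{-1}(\log\frac et)^\kappa$, with $\kappa=1/2$ if $\alpha=0$ and $\kappa=0$ if $-1<\alpha<0$. By Tonelli's theorem,
\begin{align*}
E_\alpha(\sigma,\sigma)=\int_0^1G(\sigma^{-1}(\lambda))\dd\lambda
&=1+\int_0^1\sigma(t)|G'(t)|\dd t\\
&\approx1+\int_0^1\omega(t)\Big(\log\frac et\Big)^\kappa\frac{\mathrm{d}t}t .
\end{align*}
Thus Theorem \ref{main1} follows from Theorem \ref{full}, Theorem \ref{weak} with $D=\partial_1,\dots,\partial_n$, and case (B) of Theorem \ref{counter}. The last statement of Theorem \ref{main3} follows in the same way from Theorems \ref{inter} and \ref{counter}.\qed

\end{document}
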